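# Near-Linear Time Approximation of Michell Trusses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a set of $n$ points in a design domain $\mathcal D\subseteq\mathbb R^d$, where $d\ge 2$ is a constant. Each point either bears a prescribed force or is a fixed support. Michell's problem (1904) asks for the lightest truss in $\mathcal D$ that carries the forces, where joints may be placed anywhere. Writing $\Phi$ for the spread of the instance, we prove three results:

- If $\mathcal D$ is $\mathbb R^d$ or a fixed Lipschitz polyhedron, a deterministic $(1+\varepsilon)$-approximation algorithm that takes $\varepsilon^{-O(d)}n\log^6\Phi$ time and returns a truss with $\varepsilon^{-O(d)}n\log\Phi$ bars.
- If $\mathcal D=\mathbb R^d$ and there are no supports, a deterministic $(1+\varepsilon)$-approximation algorithm that takes $\varepsilon^{-O(d)}n\log^7 n$ time for any spread. It returns the weight and a compressed description of the truss.
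- A lower bound of $\Omega(n\log\Phi)$ bars for any constant-factor approximation.

## 1 Introduction

Let $\mathcal D\subseteq\mathbb R^d$ be a closed set, where $d\ge2$ is a constant. A *load* is a finitely supported function $b:\mathcal D\to\mathbb R^d$. We write $f\delta_x$ for the single force $f$ at $x$, and $\|b\|=\sum_x|b(x)|$. A *bar* is a segment $e=xy\subseteq\mathcal D$ of length $|e|>0$, with which we associate the load
$$a_e=\frac{y-x}{|e|^2}\,(\delta_y-\delta_x).$$
A *truss* $w$ assigns real numbers $w_e$ to finitely many bars. It is in equilibrium with the load $Aw=\sum_e w_ea_e$, and its *weight* is $\|w\|_1$. Physically, bar $e$ bears the axial force $w_e/|e|$, which requires a volume of material proportional to $|w_e|$.

An instance of *Michell's problem* consists of a set $P\subset\mathcal D$ of $n\ge2$ *terminals*, a load $F$ on $P$, and a possibly empty set $P_0\subseteq P$ of *supports*. A *reaction* is a load that vanishes outside $P_0$. A truss *carries* $F$ if $Aw-F$ is a reaction. Let $\mu^*$ be the infimum weight of such trusses, which we assume is finite. The infimum need not be attained, so we ask for a truss of weight at most $(1+\varepsilon)\mu^*$, for $0<\varepsilon\le1/2$.

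The *spread* $\Phi$ is the diameter of $\mathcal D$ (of $P$, if $\mathcal D=\mathbb R^d$) divided by the least distance between two terminals. We round it up to $2$ if it is smaller.

Michell [18] posed the problem in 1904, and it has become a basic problem of structural optimization; see the book [17]. Bouchitté, Gangbo, and Seppecher [7] study its relaxation to measures, and Olbermann [19] derives it as a limit of optimal design problems in elasticity. It is a tensor-valued analogue of optimal transport. However, as Bołbotowski and Bouchitté [5] point out, no reformulation as a transport problem is known.

The standard computational approach is the *ground structure method* of Dorn, Gomory, and Greenberg [10], which fixes a set of candidate bars and solves a linear program. Adaptive versions [15, 6] are very accurate in practice, but their guarantee is relative to the chosen joints. A uniform grid fine enough to separate the terminals can have $\Omega(\Phi^d)$ joints, which is exponential in the bit length of the coordinates. Figueroa et al. [12] construct feasible trusses for point forces, with explicit weight bounds. The fast solver of Daitch and Spielman [9] analyzes a given truss and does not design one. We know of no earlier algorithm that guarantees even a constant-factor approximation of $\mu^*$ in time polynomial in $n$ and $\log\Phi$.

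Much more is known about the scalar analogue, geometric transportation. Agarwal et al. [1] gave subquadratic approximation algorithms. Khesin, Nikolov, and Paramonov [16] obtained a near-linear approximation scheme for bounded spread using Sherman's preconditioning framework [20]. Fox and Lu removed the dependence on the spread [14] and then the randomness [13].

Two features of trusses prevent a direct transfer of these algorithms. First, a bar cannot be replaced by a nearly straight path, because every bend creates an unbalanced force. Preserving distances is therefore not enough. Second, a tiny cluster of forces cannot be contracted to a point, because its torque must be paid for at every larger scale.

**Our results.** We work on a real RAM with the floor function, and allow arbitrary real forces. All our trusses satisfy the equilibrium equations exactly.

Section 2 gives a $(1+\varepsilon)$-approximation in $\varepsilon^{-O(d)}n\log^6\Phi$ time. The domain may be $\mathbb R^d$ or a fixed Lipschitz domain, such as a polygon with holes. We show that a multiscale ground structure with $\varepsilon^{-O(d)}n\log\Phi$ bars contains a near-optimal truss. The proof is an extension theorem for the dual problem, in the style of Whitney [21] and of Fefferman's $(1+\varepsilon)$-extension of jets [11]. We then construct an oblivious routing for forces and torques, analogous to the routing for flows in [13], and boost it by multiplicative weights as in [20, 22].

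Section 3 removes the spread from the running time when $\mathcal D=\mathbb R^d$ and $P_0=\emptyset$. It combines the moats of [1], in a deterministic form similar to [13], with Baker's shifting technique [4] applied to scales. Long empty ranges of scales are bridged by scaled copies of a single truss.

Section 4 shows that $\Omega(n\log\Phi)$ bars can be necessary. For fixed $\varepsilon$, our trusses thus have optimal worst-case size, and the compression in Section 3 cannot be avoided.

We have not optimized the exponent of $1/\varepsilon$, which is $10d+O(1)$. Hidden constants depend on $d$ and $\mathcal D$.

## 2 A Near-Linear Approximation Scheme

We assume that $\mathcal D$ is the closure of a fixed bounded connected open set with Lipschitz boundary. We also assume that one can test in constant time whether a segment lies in $\mathcal D$, as is the case for a fixed polyhedron or a ball. The case $\mathcal D=\mathbb R^d$ is reduced to this one in Section 2.3. Throughout, $\eta=\Theta(\varepsilon)$ is a sufficiently small power of two and $h=\eta^5$.

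We first collect some local tools and outline the algorithm. We then analyze its three steps in turn.

### 2.1 Definitions and local tools

A *field* is a function $u$ with values in $\mathbb R^d$, and $\langle b,u\rangle=\sum_x\langle b(x),u(x)\rangle$. The *strain* of $u$ on a bar $e$ is $|\langle a_e,u\rangle|$. If $u$ vanishes on $P_0$ and has strain at most $\gamma$ on every bar in $\mathcal D$, then every truss $w$ carrying $F$ satisfies $\langle F,u\rangle=\langle Aw,u\rangle\le\gamma\|w\|_1$. Hence
$$\langle F,u\rangle\le\gamma\mu^*.\tag{1}$$
If $e$ is cut into sub-bars, then $a_e$ is the length-weighted average of their loads. Strain bounds can therefore be checked locally.

A *rigid motion* is a field $x\mapsto c+Mx$ with $M$ skew-symmetric. It has zero strain on every bar. Two loads are *equivalent* if they agree on all rigid motions, that is, if they have the same net force and torque. A load is *balanced* if it is equivalent to zero.

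We say that $y$ *sees* a set if all segments from $y$ to the set lie in $\mathcal D$.

**Observation 1.** *There are constants $\kappa\ge1$ and $\sigma>0$ with the following property. Given $x\in\mathcal D$ and $0<s\le\sigma$, we can find in constant time a ball $B_{x,s}\subseteq B(x,\kappa s)$ of radius $s$ that is seen by every point of $\mathcal D\cap B(x,s)$.*

*Proof.* Cover $\mathcal D$ by finitely many open balls, in each of which $\mathcal D$ is the epigraph of a $\lambda$-Lipschitz function in some unit direction $\nu$. Let $\kappa=2\lambda+3$, and choose $\sigma$ so that every $B(x,\kappa\sigma)$ with $x\in\mathcal D$ lies in one of these balls. Center $B_{x,s}$ at $x+(2\lambda+2)s\nu$. A vector from $B(x,s)$ to $B_{x,s}$ has component at least $2\lambda s$ along $\nu$ and at most $2s$ orthogonal to $\nu$. A segment with this direction that starts in the epigraph stays in it. ∎

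**Frames.** Let $t$ be the largest power of two with $t\le s/d$. The *frame* $T(x,s)$ is the set of corners of a cell of the lattice $t\mathbb Z^d$ that contains the center of $B_{x,s}$. It lies in $B_{x,s}$. We denote the coordinate vectors by $\mathbf e_1,\dots,\mathbf e_d$.

**Lemma 1.** *Let $T$ be the set of corners of an axis-parallel cube of side $t$.*

- **A.** *Suppose $T'\subseteq T$ contains, for each $k$, two points that differ by $t\mathbf e_k$. This holds if $T'$ omits at most one corner. Then $|f|\le(2\sqrt d/t)\max_{z\in T'}|\langle f,x-z\rangle|$ for all $f,x\in\mathbb R^d$.*
- **B.** *A rigid motion bounded by $m$ on $T$ is $O(m/t)$-Lipschitz.*
- **C.** *Let $u$ be a field on a set $Y\supseteq T$ of diameter $O(t)$. Suppose $u$ has strain at most $\gamma$ between any two corners, and between each $x\in Y\setminus T$ and all corners except at most one. Then there is a rigid motion $r$, depending linearly on $u$, with $|u-r|=O(\gamma t)$ on $Y$.*

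*Proof.* Parts A and B follow by taking differences at points that differ by $t\mathbf e_k$.

For C, take corners $z_0$ and $z_k=z_0+t\mathbf e_k$, and define the matrix $G$ by $tG\mathbf e_k=u(z_k)-u(z_0)$. The bars among these corners give $|G_{kk}|\le\gamma$ and $|G_{kk}+G_{ll}-G_{kl}-G_{lk}|\le2\gamma$. Thus the symmetric part of $G$ is $O(\gamma)$. Put $r(x)=u(z_0)+\frac12(G-G^\top)(x-z_0)$ and $v=u-r$. Then $|v|=O(\gamma t)$ at $z_0,\dots,z_d$.

Every bar $xz$ of strain at most $\gamma$ satisfies
$$|\langle v(x),x-z\rangle|\le\gamma|x-z|^2+|v(z)|\,|x-z|.$$
By A, the bound on $v$ extends first to $T$ and then to $Y$. ∎

Let $E_Tb$ be the load on $T$ of least Euclidean norm that is equivalent to $b$. It depends linearly on $b$. As a least-norm solution, it is the restriction to $T$ of a rigid motion $r$, so its squared Euclidean norm equals $\langle b,r\rangle$. Hence $\|E_Tb\|=O(\max_{r'}\langle b,r'\rangle)$, where $r'$ ranges over the rigid motions bounded by $1$ on $T$.

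Suppose $x$ and $y$ are within $O(t)$ of $T$, and $\theta:\mathbb R^d\to[0,1]$ is $O(1/t)$-Lipschitz. Lemma 1B then gives
$$\|E_T(\theta\cdot f\delta_x)\|=O(|f|),\qquad \|E_T(\theta\cdot f(\delta_x-\delta_y))\|=O(|f|\,|x-y|/t).\tag{2}$$

**Levels.** Fix a power of two $s_0\le\sigma/(8d\kappa)$ and put $s_j=2^{-j}s_0$. Fix a finite set $\mathcal N\subset\mathcal D$ such that every point of $\mathcal D$ is within $s_0$ of $\mathcal N$. We add to $P$, as unloaded terminals, the points of $\mathcal N$ at distance at least $s_0$ from $P$. Every point of $\mathcal D$ is now within $2s_0$ of a terminal.

Let $L\ge1$ be the least integer such that any two terminals are at least $4ds_L$ apart. Then $L=O(\log\Phi)$, and $\log n=O(L)$ by a packing argument.

**Lemma 2.** *Let $Y\subset\mathcal D$ consist of $O(1)$ points and have diameter at most $s$. In constant time we can find $O(1)$ bars and a linear map that sends each balanced load $b$ on $Y$ to a truss $w$ on these bars, with $Aw=b$ and $\|w\|_1=O(s\|b\|)$.*

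*Proof.* Suppose first that $s\le\sigma$. All of $Y$ sees $T=T(x_0,s)$, for any $x_0\in Y$. Let $t$ and $z_0,\dots,z_d$ be as in Lemma 1. For the force $f=b(x)$ at $x$, consider
$$\sum_k \frac{f_k}{t}\left(|x-z_0|^2a_{xz_0}-|x-z_k|^2a_{xz_k}\right),$$
omitting bars of length zero. This is the load of a truss of weight $O(s|f|)$. It equals $f\delta_x$ plus a load of norm $O(|f|)$ on $T$.

It remains to carry a balanced load of norm $O(\|b\|)$ on $T$. By Lemma 1C with $\gamma=0$, the only fields with zero strain on $T$ are rigid motions. So the loads of the bars within $T$ span all balanced loads on $T$. We fix a linear right inverse of $A$ for the unit cube and scale it.

Now suppose $s>\sigma$. Join two points of $\mathcal N$ if they are within $2s_0$. This graph is connected because $\mathcal D$ is; fix a rooted spanning tree. Replace each force of $b$ by its equivalent on $T(z,s_0)$, where $z$ is a nearest point of $\mathcal N$. Then repeatedly replace it by its equivalent on the frame of the parent. Each of the $O(1)$ differences is a balanced load of norm $O(\|b\|)$ and diameter at most $(2\kappa+2)s_0\le\sigma$, so the first case applies. The loads that reach the root sum to zero because $b$ is balanced. ∎

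By scaling, Lemma 2 also holds in $\mathbb R^d$, for every $s$.

**A partition of unity.** The *tents* of level $j$ are the functions
$$\varphi^j_z(x)=\prod_{k}\max\{0,\,1-|x_k-z_k|/s_j\},\qquad z\in s_j\mathbb Z^d.$$
They sum to $1$ and are $O(1/s_j)$-Lipschitz. We use them to build a Whitney partition.

**Lemma 3.** *For every nonempty $X\subseteq P$ there are functions $\psi_{p,j}\ge0$, for $p\in X$ and $0\le j\le L$, that sum to $1$ and satisfy $\psi_{p,L}(p)=1$. Every $x\in\mathcal D$ has a level $k$ and a neighborhood on which all but $O(1)$ of the functions vanish. Each remaining $\psi_{p,j}$ is $O(1/s_k)$-Lipschitz there, and has $|j-k|\le1$ and $|x-p|=O(s_k)$. If $X=P$, it also has $|x-p|_\infty\le4s_j$.*

*Proof.* Assign $z\in s_j\mathbb Z^d$ to an $\ell_\infty$-nearest point of $X$, provided that $j=0$ or that this point is within $\ell_\infty$-distance $3s_j$ of $z$. Let $\beta_{p,j}$ be the sum of the level-$j$ tents assigned to $p$. Put
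$$\beta_j=\sum_p\beta_{p,j},\qquad \psi_{p,j}=\beta_{p,j}\prod_{i=j+1}^L(1-\beta_i).$$
These functions sum to $1$ because $\beta_0=1$. The choice of $L$ gives $\psi_{p,L}(p)=1$.

For $j\ge1$, the function $\beta_j$ equals $1$ within $\ell_\infty$-distance $2s_j$ of $X$ and vanishes beyond distance $4s_j$. Let $k\le L$ be the largest level with $\operatorname{dist}_\infty(x,X)\le2s_k$, or $0$ if there is none. Near $x$ we have $\beta_j=0$ for $j\ge k+2$, and $\beta_{k-1}=1$ if $k\ge1$. So only the levels $k-1,k,k+1$ contribute near $x$, and only through the $O(1)$ tents whose closed supports contain $x$. This gives the count and the Lipschitz bound.

A point $p$ to which such a tent is assigned has $|x-p|_\infty\le4s_j$ if $j\ge1$. The same holds for $j=0$ when $X=P$, since $x$ is within $2s_0$ of a terminal. In the remaining case, $|x-p|\le\operatorname{diam}\mathcal D=O(s_0)$. ∎

### 2.2 Overview of the algorithm

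For each terminal $p$ and level $0\le j\le L$, define the *patch*
$$V_{p,j}=\{x\in\mathcal D\cap hs_j\mathbb Z^d:\ |x-p|_\infty\le8s_j\}\ \cup\ T(p,8ds_j).$$
We also add $p$ itself to $V_{p,L}$. The frame $T(p,8ds_j)$ lies in the lattice $hs_j\mathbb Z^d$ and is seen by the whole patch. The patch lies within distance $Ks_j$ of $p$, where $K=8d\kappa$.

The *ground structure* $\mathcal G$ contains, for each patch $V_{p,j}$, all bars in $\mathcal D$ of length at least $hs_j/2$ with both ends in the patch. The length condition only excludes bars incident to $p$. Let $V$ be the union of the patches; we call its points *joints*. Then $|V|=O(nLh^{-d})$ and $|\mathcal G|=O(nLh^{-2d})$.

The algorithm has three steps.

1. Build $\mathcal G$.
2. Build a linear map $R$, the *router*, that turns a load on $V$ into a moderately light truss carrying it. The router uses its own auxiliary bars.
3. Approximately minimize $\|w\|_1+\|R(F-Aw)\|_1$ over $w\in\mathbb R^{\mathcal G}$, and output the truss $w+R(F-Aw)$.

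### 2.3 Quality of the ground structure

Let $\mu_{\mathcal G}$ be the least weight of a truss on $\mathcal G$ that carries $F$. We compare $\mu_{\mathcal G}$ with $\mu^*$ by extending dual solutions from $V$ to $\mathcal D$.

**Lemma 4.** *There is a linear map from fields $u$ on $V$ to fields $U$ on $\mathcal D$ such that $U=u$ on $P$ and the following holds. If $u$ has strain at most $1$ on $\mathcal G$, then $U$ has strain at most $1+O(\eta)$ on every bar in $\mathcal D$.*

By linear programming duality, $\mu_{\mathcal G}$ is the supremum of $\langle F,u\rangle$ over the fields that vanish on $P_0$ and have strain at most $1$ on $\mathcal G$. Applying (1) to $U$ gives:

**Corollary 1.** $\mu_{\mathcal G}\le(1+O(\eta))\mu^*$.

*Proof of Lemma 4.* We smooth $u$ on each patch, show that the results nearly agree, and glue them. Every operation is linear in $u$. Let $\mathcal D_{p,j}=\{x\in\mathcal D:|x-p|_\infty\le5s_j\}$.

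**Stage 1: continuity.** Fix a patch $V_{p,j}$ and write $s=s_j$. By Lemma 1C there is a rigid motion $r=r_{p,j}$ such that $v=u-r$ satisfies $|v|=O(s)$ on the patch. We claim that for $x,y\in V_{p,j}$,
$$|x-p|_\infty\le7s\ \text{ and }\ |x-y|=O(\eta^2s)\quad\Longrightarrow\quad|v(x)-v(y)|=O(\eta s).\tag{3}$$

The frame $T(x,\eta s)$ lies within $\kappa\eta s\le s$ of $x$, and its side is a power of two exceeding $hs$. It is therefore contained in the patch. Both $x$ and $y$ see it. So every corner $z$, except possibly one that is too close to $p$, is equal or joined in $\mathcal G$ to each of $x$ and $y$. For such $z$,
$$\langle v(x)-v(y),x-z\rangle=\langle v(x)-v(z),x-z\rangle-\langle v(y)-v(z),y-z\rangle-\langle v(y)-v(z),x-y\rangle .$$
The first two terms are $O(\eta^2s^2)$ by the strain bound. The third is $O(\eta^2s^2)$ because $|v|=O(s)$. Lemma 1A with $t=\Theta(\eta s)$ now gives (3).

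**Stage 2: smoothing.** Let $c$ be the center of $B_{p,8ds}$, and put $H(x)=(1-\eta^2)x+\eta^2c$. Each $x\in\mathcal D_{p,j}$ sees $B_{p,8ds}$. Hence the ball $O_x=B(H(x),3\eta^2s)$ lies in $\mathcal D$. It also lies within $O(\eta^2s)$ of $x$. All points of $hs\mathbb Z^d$ in $O_x$ thus belong to the patch and are pairwise joined in $\mathcal G$.

Let $\chi$ be a fixed smooth probability density on the unit ball, rescaled to radius $\eta^2s$. Let $\lfloor y\rfloor$ denote rounding down to $hs\mathbb Z^d$. Define
$$\bar v(y)=\int\chi(y-y')\,v(\lfloor y'\rfloor)\,dy',\qquad u_{p,j}(x)=r(x)+\bar v(H(x)).$$
On the ball $B(H(x),\eta^2s)$, the integral uses only lattice points of $O_x$. By (3), $v$ varies by $O(\eta s)$ over these points. So on this ball the second derivatives of $\bar v$ are $O(\eta s/(\eta^2s)^2)=O(1/(\eta^3s))$.

Let $y=H(x)$, and let $\xi\in hs\mathbb Z^d$ have length at most $\eta^4s$. The vector $\bar v(y+\xi)-\bar v(y)$ is an average of vectors $v(z+\xi)-v(z)$, where $z$ and $z+\xi$ are lattice points in $O_x$. Hence
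$$|\langle\bar v(y+\xi)-\bar v(y),\xi\rangle|\le|\xi|^2.$$
Let $Q$ be the symmetric part of $\nabla\bar v(y)$. Taylor's theorem gives $|\langle Q\xi,\xi\rangle|\le(1+O(\eta))|\xi|^2$.

Since $h=\eta^5$, every unit vector is within $O(\eta)$ of the direction of such a $\xi$. The operator norm of $Q$ therefore satisfies $\|Q\|\le1+O(\eta)+O(\eta)\|Q\|$, and so $\|Q\|\le1+O(\eta)$. The symmetric gradient of $u_{p,j}$ at $x$ is $(1-\eta^2)Q$. Integrating along bars shows that $u_{p,j}$ has strain at most $1+O(\eta)$ on every bar in $\mathcal D_{p,j}$.

By (3), if $x\in\mathcal D_{p,j}$, $y\in V_{p,j}$, and $|x-y|\le\kappa\eta^2s_j$, then
$$u_{p,j}(x)=u(y)+r_{p,j}(x)-r_{p,j}(y)+O(\eta s_j).\tag{4}$$
In particular, $u_{p,L}(p)=u(p)+O(\eta s_L)$. We add a constant vector to $u_{p,L}$ so that $u_{p,L}(p)=u(p)$. This preserves both (4) and the strain bound.

**Stage 3: comparison.** Let $x\in\mathcal D_{p,j}\cap\mathcal D_{q,i}$ with $|i-j|\le2$, and let $s=\min\{s_i,s_j\}$. The frames $T(x,s/\kappa)$ and $T(x,\eta^2s)$ lie within $s$ of $x$ and have side at least $4hs$. So both frames belong to both patches.

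On the first frame, $r_{p,j}-r_{q,i}$ is $O(s)$. By Lemma 1B it is $O(1)$-Lipschitz. Applying (4) to both patches, with $y$ in the second frame, we get
$$|u_{p,j}(x)-u_{q,i}(x)|=O(\eta s).\tag{5}$$

**Stage 4: gluing.** Take the partition of Lemma 3 for $X=P$, and put $U=\sum\psi_{p,j}u_{p,j}$. Then $U=u$ on $P$.

Consider one of the neighborhoods in Lemma 3, with level $k$. Shrink it so that its intersection with $\mathcal D$ lies in $\mathcal D_{p,j}$ for each of the $O(1)$ contributing pairs $(p,j)$. Let $u_\circ$ be one of the contributing fields. For a bar $xy$ in the neighborhood,
$$U(y)-U(x)=\sum\psi_{p,j}(x)\big(u_{p,j}(y)-u_{p,j}(x)\big)+\sum\big(\psi_{p,j}(y)-\psi_{p,j}(x)\big)\big(u_{p,j}(y)-u_\circ(y)\big).$$
The first sum contributes strain at most $1+O(\eta)$. By (5), the second has length $O(|x-y|/s_k)\cdot O(\eta s_k)$, so it contributes strain $O(\eta)$. By compactness, every bar in $\mathcal D$ can be cut into finitely many bars of this kind. ∎

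**The whole space.** Suppose the domain is $\mathbb R^d$. Let $J=1/\eta$. Translate and scale the instance so that $P\subset B(0,2^{-J})$ and $P$ has diameter $\Omega(2^{-J})$. We run the algorithm with the unit ball as its domain, so that $L=O(\log\Phi+1/\eta)$. We claim that Corollary 1 still holds when $\mu^*$ is the optimum in $\mathbb R^d$.

Let $U$ be the field from Lemma 4, and let $t_i=2^{i-J}$ for $0\le i\le J$. For each $i\ge1$, Lemma 1C gives a rigid motion $r_i$ with $|U-r_i|=O(t_i)$ on $B(0,t_i)$. Let $\chi_i$ be an $O(1/t_i)$-Lipschitz cutoff with values in $[0,1]$ that equals $1$ on $B(0,t_{i-1})$ and vanishes for $|x|\ge t_i$. The field
$$U_i=r_i+\chi_i\,(U-r_i)$$
is defined on $\mathbb R^d$ and equals $U$ on the original terminals. Its strain is at most $1+O(\eta)$ inside the annulus $t_{i-1}\le|x|\le t_i$'s inner sphere, $O(1)$ in the annulus, and zero outside it.

The $J$ annuli have disjoint interiors. Cutting bars at their boundaries shows that $\frac1J\sum_iU_i$ has strain at most $1+O(\eta)+O(1/J)$ on every bar. The claim follows from (1). This extension is again linear in $u$.

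### 2.4 Construction of the router

We first route balanced loads without using the supports, and then account for the supports.

**Balanced loads.** The *depth* of a joint is the largest level of a patch containing it. For a load $b$ on $V$, let $b^j$ be its restriction to the joints of depth at least $j$.

For $j\ge1$, let $\mathcal T_j$ be the set of level-$j$ tents that are nonzero at some joint of depth at least $j$. These joints lie within $Ks_j$ of $P$, so $|\mathcal T_j|=O(n)$. Let $\mathcal T_0$ contain only the constant function $1$. For each $\theta\in\mathcal T_j$, pick a joint $x$ of depth at least $j$ with $\theta(x)>0$, and put $E_\theta=E_{T(x,s_j)}$. Define $C_jb=\sum_{\theta\in\mathcal T_j}E_\theta(\theta b)$.

Since $b^0=b$ and $b^{L+1}=0$, we have the telescoping identity
$$b-C_0b=\sum_{j=0}^L(I-C_j)(b^j-b^{j+1})+\sum_{j=1}^L(C_j-C_{j-1})b^j .$$
The functions in $\mathcal T_j$ sum to $1$ at every joint of depth at least $j$. So the right side is the sum of the following *pieces*:

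- $(I-E_\theta)\big(\theta(x)b(x)\delta_x\big)$, for each joint $x$ of depth $j$ and each $\theta\in\mathcal T_j$ with $\theta(x)>0$;
- $(E_\theta-E_{\theta'})(\theta\theta'b^j)$, for each $j\ge1$ and each $\theta\in\mathcal T_j$, $\theta'\in\mathcal T_{j-1}$ with $\theta\theta'\not\equiv0$.

We call $j$ the level of the piece. There are $O(|V|+nL)$ pieces. A piece of level $j$ is a balanced load on $O(1)$ fixed points of diameter $O(s_j)$.

Let $Sb$ be the truss obtained by applying Lemma 2 to every piece. We keep the bars of different pieces as separate coordinates; merging them can only reduce the weight. Each joint enters $O(L)$ pieces, so $S$ is a matrix with $O(|V|L)$ nonzero entries. If $b$ is balanced, then $C_0b=0$ and therefore $ASb=b$.

**Lemma 5.** *Let $x,y$ be two terminals, or the two ends of a bar in $\mathcal G$. For every $f\in\mathbb R^d$,*
$$\|S(f(\delta_x-\delta_y))\|_1=O(L+1/h)\,|f|\,|x-y|.$$

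*Proof.* Let $j$ be the smaller of the two depths. In both cases $|x-y|\ge hs_j/2$. At each level $i$ only $O(1)$ pieces are nonzero. By (2) and Lemma 2, they have weight $O(s_i|f|)$. The levels with $s_i\le\max\{s_j,|x-y|\}$ thus contribute a geometric series with sum $O(|f|\,|x-y|/h)$.

Every other level has $i<j$ and $s_i>|x-y|$. At such a level only pieces of the second kind occur, and $b^i$ contains both forces. The second bound in (2) shows that these pieces have norm $O(|f|\,|x-y|/s_i)$. Their weight is therefore $O(|f|\,|x-y|)$. ∎

**Supports.** Let $\mathcal L$ be the span of the reactions and the loads $a_e$ for $e\in\mathcal G$. By Corollary 1, $F\in\mathcal L$.

**Lemma 6.** *There are a linear map $R$ and a number $\alpha=O(L+1/h)$ such that:*

- **A.** *$Rb$ carries $b$ for every $b\in\mathcal L$, and $Rb=0$ if $b$ is a reaction.*
- **B.** *$\|Ra_e\|_1\le\alpha$ for every $e\in\mathcal G$.*
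- **C.** *$R$ and $R^\top$ can be applied in $O(|V|L)$ time, after $\varepsilon^{-O(d)}nL^3$ preprocessing time.*

*Proof.* If $P_0=\emptyset$, take $R=S$. Otherwise, take the partition of Lemma 3 for $X=P_0$, and define the reaction
$$Wb=\sum_{p\in P_0}\Big(\sum_{j,x}\psi_{p,j}(x)\,b(x)\Big)\delta_p .$$
If $b$ is itself a reaction, then $Wb=b$.

We claim that $\|SWa_e\|_1=O(L+1/h)$ for $e=xy\in\mathcal G$. Write $a_e=f(\delta_y-\delta_x)$, where $|f|=1/|e|$. Cut $e$ into sub-bars $x'y'$, each inside a neighborhood from Lemma 3. If that neighborhood has level $k$ and $q$ is one of its contributing supports, then
$$W\big(f(\delta_{y'}-\delta_{x'})\big)=\sum_{p,j}\big(\psi_{p,j}(y')-\psi_{p,j}(x')\big)\,f(\delta_p-\delta_q).$$
This sum has $O(1)$ nonzero terms. Each has coefficient $O(|x'-y'|/s_k)$ and $|p-q|=O(s_k)$. Applying Lemma 5 and summing over the sub-bars proves the claim.

The load $b-Wb$ may still have a torque, which we remove next. Let $\omega(b)$ be the vector listing the net force and torque of $b$, and let $\omega_e=\omega(Wa_e)$. We choose an approximate barycentric spanner [3] of these vectors as follows. Pick $e_1,\dots,e_m\in\mathcal G$ greedily, so that each $\omega_{e_i}$ is farthest from the span of its predecessors, and stop when they span all the $\omega_e$. Then $m=O(1)$. If $\omega_e=\sum_ic_i\omega_{e_i}$, comparing components along the $i$th Gram–Schmidt direction gives $|c_i|\le1+\sum_{l>i}|c_l|$. Hence $|c_i|\le2^m$.

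Let $c_i(b)$ be the coordinates in this basis of the orthogonal projection of $\omega(b-Wb)$ onto its span. Define
$$\Pi b=b-Wb-\sum_ic_i(b)\,Wa_{e_i},\qquad R=S\Pi .$$
The map $\Pi$ sends reactions to zero. Since $\omega(a_e-Wa_e)=-\omega_e$, the vector $\omega(b-Wb)$ already lies in the span for every $b\in\mathcal L$. For such $b$, the load $\Pi b$ is balanced and differs from $b$ by a reaction. This proves A. Part B follows from Lemma 5, the claim, and $|c_i(a_e)|\le2^m$.

For C, the matrices $S$ and $W$ have $O(|V|L)$ nonzero entries, and the last term of $\Pi$ has constant rank. The depths, tents, and assignments are found by sorting $\varepsilon^{-O(d)}nL^2$ points. The bars $e_i$ are found in $O(1)$ passes over $\mathcal G$. ∎

### 2.5 Computing the truss

For $w\in\mathbb R^{\mathcal G}$, let
$$\Gamma(w)=\|w\|_1+\|R(F-Aw)\|_1.$$
By Lemma 6A, the truss $w+R(F-Aw)$ carries $F$, and its weight is at most $\Gamma(w)$. The function $\Gamma$ is convex. It has the subgradient
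$$\operatorname{sign}(w)-A^\top R^\top\operatorname{sign}(R(F-Aw)),$$
whose entries are at most $1+\alpha$ in absolute value by Lemma 6B.

Let $w^*$ be an optimal truss on $\mathcal G$. Since $F-Aw^*$ is a reaction, we have $RF=RAw^*$ and $\Gamma(w^*)=\mu_{\mathcal G}$. Also $RF$ carries $F$, so Corollary 1 gives
$$\|RF\|_1/\alpha\ \le\ \mu_{\mathcal G}\ \le\ 2\mu^*\ \le\ 2\|RF\|_1 .$$
If $RF=0$, we output the empty truss. Otherwise we try $O(\log\alpha)$ guesses $m$, one of which satisfies $\mu_{\mathcal G}\le m\le2\mu_{\mathcal G}$.

We use the following form of multiplicative weights [2, Theorem 2.1]. There are $N$ experts with initial weight $1$, and a parameter $0<\zeta\le1/2$. In round $t$, let $\pi^t$ be the normalized weights. A cost vector $c^t\in[-1,1]^N$ is then revealed, and weight $i$ is multiplied by $1-\zeta c^t_i$. After $\tau$ rounds, every expert $i$ satisfies
$$\sum_t\langle c^t,\pi^t\rangle\le\sum_tc_i^t+\zeta\tau+\frac{\ln N}{\zeta}.$$

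Our experts are the $N=2|\mathcal G|$ vertices of the $\ell_1$-ball of radius $m$. Let $w^t$ be their average under $\pi^t$, and let $g^t$ be the subgradient at $w^t$. We charge a vertex $v$ the cost $\langle g^t,v\rangle/((1+\alpha)m)$. Set $\zeta=\eta/(1+\alpha)$ and $\tau=\lceil\zeta^{-2}\ln N\rceil$. For the correct guess, $w^*$ is a convex combination of the experts, so
$$\min_t\Gamma(w^t)-\Gamma(w^*)\le\frac1\tau\sum_t\langle g^t,w^t-w^*\rangle\le2(1+\alpha)m\zeta\le4\eta\,\mu_{\mathcal G}.$$

We keep the best iterate over all guesses. There are $\varepsilon^{-O(1)}L^4$ rounds in total, and each takes $O(|\mathcal G|+|V|L)=\varepsilon^{-O(d)}nL^2$ time. The output uses the bars of $\mathcal G$ and $O(|V|+nL)$ auxiliary bars. Combining this with Corollary 1 yields our first theorem.

**Theorem 1.** *Let $\mathcal D$ be $\mathbb R^d$, or a fixed bounded connected Lipschitz domain with a constant-time segment test. Given a feasible instance of Michell's problem in $\mathcal D$ with $n$ terminals and spread $\Phi$, one can compute deterministically, in $\varepsilon^{-O(d)}n\log^6\Phi$ time, a truss of weight at most $(1+\varepsilon)\mu^*$ that carries the load. The truss has $\varepsilon^{-O(d)}n\log\Phi$ bars.*

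### 2.6 Extension to multiple load cases

A structure often has to withstand each of several loads $F^1,\dots,F^k$ separately. A design then consists of trusses $w^i$ carrying $F^i$, and its weight is $\sum_e\max_i|w^i_e|$. Theorem 1 holds for this problem with the running time multiplied by $O(k^3\log 2k)$. Two changes are needed.

First, a dual solution is now a tuple of fields $u^i$ that vanish on $P_0$ and satisfy $\sum_i|\langle a_e,u^i\rangle|\le1$ on $\mathcal G$. Equivalently, every signed sum $\sum_i\pm u^i$ has strain at most $1$. Our extension is linear, so every signed sum of the extended fields has strain at most $1+O(\eta)$. Corollary 1 follows as before.

Second, we apply $R$ to each load case and define $\Gamma$ using the new weight. The columns of $RA$ have $\ell_1$-norm at most $\alpha$, so $RA$ increases this weight by a factor of at most $\alpha$. The weight lies between $1/k$ times the $\ell_1$-norm of the tuple and that norm. Hence $\Gamma$ is still $(1+\alpha)$-Lipschitz in $\ell_1$, and an optimal tuple lies in the $\ell_1$-ball of radius $km$. We use the $2k|\mathcal G|$ vertices of this ball as experts and divide $\zeta$ by $k$.

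## 3 An Algorithm for Arbitrary Spread

In this section $\mathcal D=\mathbb R^d$ and $P_0=\emptyset$, so $F$ is balanced. As is usual for compressed quadtrees, we allow $\lfloor\log_2x\rfloor$ and integer powers of two to be computed in constant time. We split $F$ into balanced loads of small spread and apply Theorem 1 to each. For a balanced load $b$, let $\mu(b)$ be the infimum weight of a truss carrying it. The function $\mu$ is a seminorm.

We scale $P$ and add the $O(1)$ unloaded terminals as in Section 2. The ground structure $\mathcal G$ of this instance is used only in the analysis. By construction, each bar $e\in\mathcal G$ lies within distance $2K|e|/h$ of some terminal.

### 3.1 The decomposition

Levels $j$ now range over all integers. Let $\Lambda=\lceil\eta^{-1}\log_2(n/h)\rceil$ and $R_j=2Ks_j/h$.

**Clusters.** Compute a $2$-spanner of $P$ with $O(n)$ edges in $O(n\log n)$ time [8]. The *clusters* of level $j$ are the connected components formed by its edges of length at most $6R_j$. Each cluster has diameter at most $6nR_j$, and distinct clusters are more than $3R_j$ apart. The $R_j$-neighborhoods $N_C$ of the level-$j$ clusters $C$ are therefore disjoint.

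The *representative* $p_C$ is the terminal of least index in $C$. The *children* of $C$ are the clusters of level $j+\Lambda$ that it contains. Since $\eta$ is small, each child has diameter at most $s_j/(4n)$.

**Moats.** Let $C$ be a cluster of level $j$. Around the representative of each child, place an axis-parallel cube of side $s_j/n$, called a *moat*. On each coordinate axis, the projections of these moats have total length at most $s_j$.

Define $g_C:\mathbb R^d\to\mathbb R^d$ as follows. The $k$th coordinate of $g_C(x)$ is the signed length of the part of the interval from $(p_C)_k$ to $x_k$ that is not covered by the projections. Then $g_C$ is $1$-Lipschitz and constant on every moat. Moreover, $g_C(p_C)=0$ and $|g_C(x)-(x-p_C)|_\infty\le s_j$.

**Coarsening.** For a load $b$ with net force $f$, define the equivalent load
$$E_{z,s}b=f\delta_z+\sum_{k<l}\frac{\tau_{kl}}{s}\,\mathbf e_l\,(\delta_{z+s\mathbf e_k}-\delta_z),\qquad \tau_{kl}=\sum_x\big((x-z)_k\,b_l(x)-(x-z)_l\,b_k(x)\big).$$
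The formula shows that the bounds (2) hold for $E_{z,s}$, with $t=s$ and with $x,y$ within $O(s)$ of $z$.

We define a linear map $\rho_j$ on loads. It leaves unchanged all forces outside the neighborhoods $N_C$ of level $j$. For a load $b$ inside $N_C$, it is given by
$$\rho_jb=\sum_{z\in s_j\mathbb Z^d}E_{p_C+z,\,s_j}\big((\varphi_z^j\circ g_C)\,b\big).$$
The load $\rho_jb$ is equivalent to $b$.

If $C$ has only one child, then $g_C$ vanishes on $C$, and so $\rho_j(F|_C)=E_{p_C,s_j}(F|_C)$. It follows that $\rho_jF=0$ at all sufficiently coarse levels, and that $\rho_jF=F$ at all sufficiently fine levels.

For each cluster $C$ of level $j$, define the balanced load
$$F_{j,C}=(\rho_{j+\Lambda}-\rho_j)(F|_{N_C}).$$
For every *shift* $j_0\in\{0,\dots,\Lambda-1\}$, telescoping gives
$$F=\sum_{j\equiv j_0\ (\mathrm{mod}\ \Lambda)}\ \sum_CF_{j,C}.$$

**Subproblems.** To carry $F_{j,C}$, we round each point of its support to a point $z$ of the lattice $p_C+s_{j+\Lambda}\mathbb Z^d$. We replace the force there by its image under $E_{z,s_{j+\Lambda}}$. Lemma 2 carries the differences with total weight $O(s_{j+\Lambda}\|F_{j,C}\|)$.

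The rounded load lies on the lattice and has diameter $O(nR_j)$, so its spread is $2^{O(\Lambda)}$. We apply Theorem 1 to it. For a suitable constant $c_0$, the resulting truss for $F_{j,C}$ has weight at most $(1+\varepsilon)\nu_j(F_{j,C})$, where
$$\nu_j(b)=\mu(b)+c_0\,s_{j+\Lambda}\|b\|.$$
The algorithm tries every shift and keeps the one with the least total weight.

### 3.2 Weight analysis

The moats ensure that each bar causes an error at only $O(\log(n/h))$ levels, however many levels there are. A typical shift avoids these levels.

**Lemma 7.** *For some shift $j_0$,*
$$\sum_{j\equiv j_0\ (\mathrm{mod}\ \Lambda)}\ \sum_C\nu_j(F_{j,C})\le(1+O(\eta))\mu^*.$$

*Proof.* Fix a bar $e\in\mathcal G$, and define
$$\operatorname{err}_j=\begin{cases}s_j/|e|&\text{if }s_j<|e|,\\ 1&\text{if }|e|\le s_j\le8Kn|e|/h,\\ 0&\text{otherwise.}\end{cases}$$
Then $\sum_j\operatorname{err}_j=O(\log(n/h))=O(\eta\Lambda)$.

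For a single force, (2) and Lemma 2 give
$$\|\rho_j(f\delta_x)\|=O(|f|),\qquad\mu\big(\rho_j(f\delta_x)-f\delta_x\big)=O(s_j|f|).\tag{6}$$
If $|e|\le s_j$, then $e$ is within $R_j$ of a terminal, so it lies in a single neighborhood $N_C$. We claim that in this case
$$\|\rho_ja_e\|=O(\operatorname{err}_j/s_j),\qquad\mu(\rho_ja_e)=O(\operatorname{err}_j).\tag{7}$$
Indeed, $\rho_ja_e$ is a balanced load on $O(1)$ points of diameter $O(s_j)$, and its norm is $O(1/s_j)$ by (2). With Lemma 2, this proves (7) when $\operatorname{err}_j=1$.

If $\operatorname{err}_j=0$, then $e$ is within $s_j/(4n)$ of a terminal. That terminal is within $s_j/(4n)$ of the representative of the child containing it. So $e$ lies in a moat, where every function $\varphi^j_z\circ g_C$ is constant. Since $a_e$ is balanced, $\rho_ja_e=0$, which proves (7).

Now let $b_{j,C}=(\rho_{j+\Lambda}-\rho_j)(a_e|_{N_C})$. We bound $\sum_C\nu_j(b_{j,C})$ in three cases.

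- If $|e|>s_j$, we apply (6) to each end of $e$, at both levels. The sum is $O(\operatorname{err}_j)$.
- If $s_{j+\Lambda}<|e|\le s_j$, only one cluster contributes. For it, $b_{j,C}=a_e+(\rho_{j+\Lambda}a_e-a_e)-\rho_ja_e$. This load has norm $O(1/|e|)$, and $\mu(a_e)\le1$. By (6) and (7), the sum is at most $1+O(\operatorname{err}_j+\operatorname{err}_{j+\Lambda})$.
- If $|e|\le s_{j+\Lambda}$, again only one cluster contributes. By (7) at both levels, the sum is $O(\operatorname{err}_j+\operatorname{err}_{j+\Lambda})$.

The second case occurs for exactly $\Lambda$ levels. Hence
$$\sum_{j\in\mathbb Z}\sum_C\nu_j(b_{j,C})\le(1+O(\eta))\Lambda.$$
By Corollary 1, we can write $F=\sum_{e\in\mathcal G}w_e^*a_e$ with $\|w^*\|_1\le(1+O(\eta))\mu^*$. The load $F_{j,C}$ is the corresponding combination of the loads $b_{j,C}$, and each $\nu_j$ is a seminorm. Therefore
$$\sum_{j\in\mathbb Z}\sum_C\nu_j(F_{j,C})\le(1+O(\eta))\Lambda\mu^*.$$
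Averaging over the $\Lambda$ shifts completes the proof. ∎

### 3.3 Implementation

Fix a shift. The pairs $(j,C)$ with $j\equiv j_0\pmod\Lambda$ form a tree under the child relation. Call a node *idle* if it has exactly one grandchild, and *busy* otherwise.

Summed over all nodes, the number of grandchildren minus one telescopes to $2(n-1)$. So the busy nodes have $O(n)$ children and grandchildren in total, and the idle nodes form $O(n)$ maximal paths. We process the spanner edges in sorted order with a union–find structure. In $O(n\log n)$ time this yields the busy nodes, their children and grandchildren, and the ends of the idle paths. It also yields the representative, net force, and torque of each of these clusters.

**Busy nodes.** The map $g_C$ is constant on each child of $C$. If $C$ has $k$ children, then $\rho_j(F|_C)$ is supported on $O(k)$ points. It can be computed from the forces and torques of the children in $O(k\log k)$ time, by sorting the moats along each axis. The subproblems at the busy nodes thus have $O(n)$ terminals in total.

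**Idle paths.** Along an idle path the set $C$ does not change, and
$$F_{j,C}=E_{p_C,\,s_{j+\Lambda}}(F|_C)-E_{p_C,\,s_j}(F|_C).$$
The net force cancels in this difference, which leaves only the torque terms. Consequently $F_{j+\Lambda,C}$ is obtained from $F_{j,C}$ by shrinking space toward $p_C$ by the factor $2^{-\Lambda}$ and multiplying all forces by $2^\Lambda$.

Shrinking a bar $e$ changes $a_e$ in exactly the same way. So it suffices to solve the first subproblem on the path, which has $O(1)$ terminals. The others are carried by shrunken copies of its truss, with the same values $w_e$ and the same weight. The value $\nu_j(F_{j,C})$ is also constant along the path, so the weight bound of Section 3.1 holds for every copy. We store the truss, the center $p_C$, and the number of copies. On the infinite idle paths, $C$ is all of $P$ or a single point, and $F_{j,C}=0$.

For one shift, we solve subproblems with $O(n)$ terminals in total and spread $2^{O(\Lambda)}$. This takes $\varepsilon^{-O(d)}n\Lambda^6$ time and produces $\varepsilon^{-O(d)}n\Lambda$ stored bars. There are $\Lambda$ shifts.

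Finally, nonzero subproblems occur only in a range of $O(\log\Phi+\Lambda)$ levels. Each finite idle path therefore has $O(1+(\log\Phi)/\Lambda)$ nodes, and each copy has $\varepsilon^{-O(d)}\Lambda$ bars. Using Lemma 7 and rescaling $\varepsilon$, we arrive at the following.

**Theorem 2.** *Let $F$ be a balanced load on $n$ points in $\mathbb R^d$. In $\varepsilon^{-O(d)}n\log^7n$ time, one can deterministically compute a number $\hat\mu\in[\mu^*,(1+\varepsilon)\mu^*]$ and a description of size $\varepsilon^{-O(d)}n\log n$ of a truss of weight at most $\hat\mu$ that carries $F$. The bars of this truss can be listed in a further $\varepsilon^{-O(d)}n\log\Phi$ time.*

## 4 A Lower Bound on the Number of Bars

An optimal transportation plan needs only $O(n)$ pairs, whatever the spread. Trusses behave differently: a light truss that transmits a torque across many scales needs a number of joints proportional to the number of scales.

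**Theorem 3.** *Let $n$ be a positive multiple of $3$, and let $\ell\ge\log_2n$ be an integer. There is a balanced load on $n$ points in $\mathbb R^d$, with $\log\Phi=\Theta(\ell)$, such that every truss of weight at most $\gamma\mu^*$ that carries it has $\Omega(n\ell/\gamma)$ bars.*

*Proof.* Choose $k=n/3$ *centers* from $3\mathbb Z^d$, all within distance $O(n)$ of each other. For a center $o$ and a length $t>0$, let
$$c_{o,t}=t^{-1}\mathbf e_2\,(\delta_{o+t\mathbf e_1}-\delta_o).$$
This load has zero net force and unit torque. Let $F=\sum_o(c_{o,2^{-\ell}}-c_{o,1})$. Its spread is between $2^\ell$ and $O(n2^\ell)$. By Lemma 2, each load $c_{o,t}-c_{o,2t}$ is carried with weight $O(1)$. Hence $\mu^*=O(k\ell)$.

Let $w$ be a truss with $m$ bars that carries $F$. For a center $o$, let $2^{-\ell}=t_0<t_1<\dots<t_q=1$, where $t_1,\dots,t_{q-1}$ are all the distances in $(2^{-\ell},1)$ from $o$ to ends of bars. These radii define $q$ open annuli around $o$, none of which contains an end of a bar.

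Over all centers, the annuli are disjoint, and their number $N$ is at most $k+2m$. Each of the $3k$ terminals bears a nonzero force and so is the end of a bar. Thus $k\le m$ and $N\le3m$.

Fix the annulus with radii $t_i$ and $t_{i+1}$. Let $M=\mathbf e_2\mathbf e_1^\top-\mathbf e_1\mathbf e_2^\top$. Define $u(x)=M(x-o)$ if $|x-o|\le t_i$, and $u(x)=0$ otherwise. Then $\langle F,u\rangle=1$. The field $u$ has zero strain on every bar, except those with exactly one end in $B(o,t_i)$. On such a *crossing* bar its strain is at most $t_i/|e|$. Since $\langle F,u\rangle=\langle Aw,u\rangle$,
$$\sum_{e\text{ crossing}}\frac{|w_e|}{|e|}\ge\frac1{t_i}.$$

Spread the weight of each bar uniformly along its length. Every crossing bar has length at least $t_{i+1}-t_i$ inside the annulus. So the annulus contains weight at least
$$\frac{t_{i+1}}{t_i}-1\ \ge\ \frac12\ln^2\frac{t_{i+1}}{t_i}.$$
The logarithms $\ln(t_{i+1}/t_i)$ sum to $k\ell\ln2$ over all $N$ annuli. By the Cauchy–Schwarz inequality,
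$$\|w\|_1\ge\frac{(k\ell\ln2)^2}{2N}\ge\frac{(k\ell\ln2)^2}{6m}.$$
Since $\|w\|_1\le\gamma\mu^*=O(\gamma k\ell)$, we conclude that $m=\Omega(k\ell/\gamma)$. ∎

## References

[1] P. K. Agarwal, K. Fox, D. Panigrahi, K. R. Varadarajan, and A. Xiao. Faster algorithms for the geometric transportation problem. *SoCG*, 2017. arXiv:1903.08263.

[2] S. Arora, E. Hazan, and S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing*, 8:121–164, 2012.

[3] B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. Syst. Sci.*, 74:97–114, 2008.

[4] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM*, 41:153–180, 1994.

[5] K. Bołbotowski and G. Bouchitté. Kantorovich–Rubinstein duality theory for the Hessian. arXiv:2412.00516.

[6] K. Bołbotowski, T. Lewiński, and T. Sokół. Michell structures within L-shaped domains. *Comput. Assist. Methods Eng. Sci.*, 27:185–204, 2020.

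[7] G. Bouchitté, W. Gangbo, and P. Seppecher. Michell trusses and lines of principal action. *Math. Models Methods Appl. Sci.*, 18:1571–1603, 2008.

[8] P. B. Callahan and S. R. Kosaraju. Faster algorithms for some geometric graph problems in higher dimensions. *SODA*, 1993.

[9] S. I. Daitch and D. A. Spielman. Support-graph preconditioners for 2-dimensional trusses. arXiv:cs/0703119.

[10] W. S. Dorn, R. E. Gomory, and H. J. Greenberg. Automatic design of optimal structures. *J. de Mécanique*, 3:25–52, 1964.

[11] C. Fefferman. The $C^m$ norm of a function with prescribed jets II. *Rev. Mat. Iberoam.*, 25:275–421, 2009.

[12] E. Figueroa, A. Hill, D. Iusco, and R. Ryham. Cutting corners in Michell trusses. *Port. Math.*, 69:95–112, 2012.

[13] E. Fox and J. Lu. A deterministic near-linear time approximation scheme for geometric transportation. *FOCS*, 2023. arXiv:2211.03891.

[14] K. Fox and J. Lu. A near-linear time approximation scheme for geometric transportation with arbitrary supplies and spread. *SoCG*, 2020. arXiv:1907.04426.

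[15] M. Gilbert and A. Tyas. Layout optimization of large-scale pin-jointed frames. *Engineering Computations*, 20:1044–1064, 2003.

[16] A. B. Khesin, A. Nikolov, and D. Paramonov. Preconditioning for the geometric transportation problem. *SoCG*, 2019. arXiv:1902.08384.

[17] T. Lewiński, T. Sokół, and C. Graczykowski. *Michell Structures*. Springer, 2019.

[18] A. G. M. Michell. The limits of economy of material in frame-structures. *Philos. Mag.*, 8:589–597, 1904.

[19] H. Olbermann. Michell truss type theories as a $\Gamma$-limit of optimal design in linear elasticity. arXiv:1909.05791.

[20] J. Sherman. Generalized preconditioning and undirected minimum-cost flow. *SODA*, 2017. arXiv:1606.07425.

[21] H. Whitney. Analytic extensions of differentiable functions defined in closed sets. *Trans. Amer. Math. Soc.*, 36:63–89, 1934.

[22] G. Zuzic. A simple boosting framework for transshipment. *ESA*, 2023. arXiv:2110.11723.
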